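\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm,enumerate,hyperref}
\usepackage[left=2.6cm,right=2.6cm,top=3cm,bottom=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\W{\mathcal{W}}
\def\Z{\mathbb{Z}}
\def\wh{\widehat}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[Primitive S-rings and Sylow subgroups of rank two]
{Primitive S-rings over abelian groups with a Sylow subgroup of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finite abelian group, not of prime power order, having a Sylow subgroup of rank two other than $C_2^2$ and $C_3^2$. We prove that the rational closure of every non-trivial primitive Schur ring over $G$ comes from a translation net. Consequently, such a Schur ring exists if and only if $G$ is the direct product of two subgroups of equal order. This is the rank two counterpart of Wielandt's theorem on groups with a cyclic Sylow subgroup (Math.~Z., 1935).
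\end{abstract}

\section{Introduction}\label{sec:intro}
The study of primitive Schur rings (S-rings for short) began in 1933, when Schur~\cite{Sch} proved that a primitive permutation group with a regular cyclic subgroup of composite order is doubly transitive. His argument shows that every primitive S-ring over such a cyclic group is trivial. Ponomarenko and Ryabov~\cite{PR} call a finite group with the latter property a \emph{BS-group}, and they show that this is strictly stronger than being a B-group in the sense of Wielandt. Over an abelian group, primitive S-rings are the same objects as primitive translation association schemes. Two problems arise: to find the abelian BS-groups, and to describe the primitive S-rings over the other abelian groups.

Wielandt~\cite{W} proved that an abelian group of composite order with a cyclic Sylow subgroup is a BS-group. Kochend\"orffer~\cite{K} did the same for $C_{p^a}\times C_{p^b}$ with $a>b$, and Bercov~\cite{B} extended the method to groups that are not direct products of two subgroups of the same exponent. In all these results some Sylow subgroup has a unique cyclic factor of largest order. The primitive permutation groups with an abelian regular subgroup were determined by Li~\cite{Li} using the classification of finite simple groups, but that theorem does not apply to S-rings which do not come from permutation groups.

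The first case beyond the classical results is that of a Sylow subgroup $C_{p^a}^2$. Here, to our knowledge, both problems have remained open. S-rings of rank $3$, in the form of partial difference sets, were studied over $C_{p^a}^2$ itself by Leifman and Muzychuk~\cite{LM} and by Malandro and Smith~\cite{MS}, and they were classified in groups of order $4p^2$ by De Winter and Wang~\cite{DW}. The result closest to ours is due to Kov\'acs, Muzychuk, P\'alfy, Ryabov and Somlai~\cite[Theorem~6.4]{KMPRS}. On the way to the CI-property of $C_p^2\times C_q^2$ they showed that, for distinct odd primes $p,q$, a non-trivial primitive rational S-ring over this group has a basic set arising from a translation net.

Let $|G|=n^2$ and let $L_1,\dots,L_k$, $k\geqslant2$, be subgroups of $G$ of order $n$ with pairwise trivial intersections. Their cosets are the lines of a translation net. Divide $\{1,\dots,k\}$ into parts of size at least two. The S-ring with basic sets
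\begin{equation}\label{eq:net}
\{0\},\qquad \bigcup_{i\in J}L_i^\#\quad(J\text{ a part}),\qquad Y=G\setminus(L_1\cup\dots\cup L_k)
\end{equation}
will be called a \emph{net S-ring}. We show that one Sylow subgroup of rank two forces this structure, whatever the other Sylow subgroups and the rank of the S-ring may be.

\begin{thm}\label{main1}
Let $G$ be a finite abelian group whose order is not a prime power. Suppose that a Sylow $p$-subgroup $P$ of $G$ has rank two and $P\not\cong C_2^2,\,C_3^2$. Let $\A$ be a non-trivial primitive S-ring over $G$.
\begin{enumerate}[{\rm (i)}]
\item The rational closure of $\A$ is a net S-ring, and all its basic sets other than $Y$ are basic sets of $\A$.
\item $\A$ itself is a net S-ring, except possibly when $G/P\cong C_q^{2t}$ for a prime $q$, with $t\geqslant2$ and $q^t<p$.
\end{enumerate}
\end{thm}

This answers the question about BS-groups for all the groups concerned.

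\begin{thm}\label{main2}
A group $G$ as in Theorem~\ref{main1} is a BS-group if and only if it is not the direct product of two subgroups of the same order.
\end{thm}

For example, $C_p^2\times C_q^3$ and $C_p^2\times C_{q^2}^3$ are BS-groups for distinct primes $p\geqslant5$ and $q$, and so is $C_4^2\times C_3^5$. No Sylow subgroup of these groups has a unique largest cyclic factor. Theorem~\ref{main1} also has the following consequence.

\begin{thm}\label{main3}
Let $G\not\cong C_6^2$ be an abelian group of rank at most two whose order is not a prime power. The non-trivial primitive S-rings over $G$ are exactly the net S-rings.
\end{thm}

The restrictions on $P$ in Theorem~\ref{main1} are necessary. Reversible Hadamard difference sets in $C_2^2\times C_q^4$ \cite{C} and Paley type partial difference sets in $C_3^2\times C_q^4$ \cite{Pol} give primitive S-rings of rank $3$ that are not net S-rings. McFarland's reversible $(4000,775,150)$-difference set~\cite{McF} shows that $C_2^5\times C_5^3$ is not a BS-group, although it is not a direct product of two or more subgroups of equal order. Thus Theorem~\ref{main2} does not extend to Sylow subgroups of rank three. For $P\cong C_3^2$ our proof shows that $\A$ is a net S-ring or has rank $3$. We do not treat $P\cong C_2^2$, and we do not know whether the exception in (ii) occurs.

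Our starting point is the idea of \cite[Section~6]{KMPRS}: by Schur's multiplier theorem, a non-trivial coset of a Sylow subgroup $C_p^2$ is filled by one \emph{dominant} basic set, apart from at most one line. We establish a version of this for $C_{p^a}^2$, working on the tree of cyclic subgroups as in \cite{LM}. The case analysis of \cite{KMPRS} is replaced by a comparison of the S-ring with its dual. The comparison extends to arbitrary rank a type of counting argument used for partial difference sets by Ma~\cite{Ma}.

\medskip

Section~\ref{sec:S} contains the background on S-rings. In Section~\ref{sec:div} we prove a congruence for character values, and in Section~\ref{sec:dom} we derive the existence of a dominant basic set. The prime $2$ needs an additional argument, which is given in Section~\ref{sec:two}. The theorems are proved in Sections~\ref{sec:proof1} and~\ref{sec:proof2}.

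\medskip

\noindent{\bf Notation.}
All groups from now on are finite, abelian and written additively. We put $G^\#=G\setminus\{0\}$ and $G[r]=\{g\in G: rg=0\}$.

A subset of $G$ is identified with its characteristic function, and $\delta=\{0\}$. The standard inner product of functions is $(f,f')$.

The character group of $G$ is $\wh G$, its identity is $1$, and $L^\perp$ is the annihilator of $L\leqslant G$. We write
$$
\wh f(\chi)=\chi(f)=\sum_{g\in G}f(g)\chi(g),\qquad f^*=|G|^{-1/2}\wh f .
$$

Congruences are taken in the ring of algebraic integers, and $\zeta_r=e^{2\pi i/r}$.

\section{S-rings}\label{sec:S}
An \emph{S-ring} over $G$ is a space $\A$ of complex functions on $G$ that contains $\delta$ and $G$ and is closed under pointwise multiplication, convolution and the substitution $g\mapsto-g$. It is spanned by the parts of a partition of $G$, its \emph{basic sets}. Their number is the \emph{rank} $\rk(\A)$, and $\A$ is \emph{trivial} if $\rk(\A)\leqslant2$. We write $f(X)$ for the value of $f\in\A$ on a basic set $X$.

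Subsets and subgroups belonging to $\A$ are \emph{$\A$-sets} and \emph{$\A$-subgroups}. The S-ring is \emph{primitive} if $0$ and $G$ are its only $\A$-subgroups. For an $\A$-set $X$, both $\langle X\rangle$ and $\rad(X)=\{g:X+g=X\}$ are $\A$-subgroups. So every basic set $X\ne\{0\}$ of a primitive S-ring generates $G$.

\begin{prop}\label{SW}
{\rm (\cite[Theorems~23.9 and~25.4]{Wbook})}
Let $\A$ be an S-ring over $G$.
\begin{enumerate}[{\rm (i)}]
\item If $X$ is a basic set and $t$ is coprime to $|G|$, then $tX$ is a basic set.
\item If $\A$ is primitive, $X$ is an $\A$-set, $p$ is a prime divisor of $|G|$ and $g\notin G[p]$, then $p$ divides $|X\cap(g+G[p])|$.
\item If $|G|$ is composite and $\A$ is non-trivial and primitive, then no non-trivial Sylow subgroup of $G$ is cyclic.
\end{enumerate}
\end{prop}

Part (ii) is the primitive case of Schur's theorem: the elements $pg$ for which the divisibility fails form an $\A$-set inside the proper subgroup $pG$.

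A function is \emph{rational} if it is invariant under all maps $g\mapsto tg$ with $t$ coprime to $|G|$. If $G=P\times H$, where $P$ is the Sylow $p$-subgroup, then $f$ is \emph{$p$-rational} if $f(tx,h)=f(x,h)$ for all $t$ coprime to $p$. The rational elements of $\A$ form its \emph{rational closure} $\A^\circ$, and the $p$-rational elements form an S-ring $\A^{(p)}$. The basic sets of these S-rings are the unions of the orbits of the respective maps on the basic sets of $\A$. Both are primitive if $\A$ is.

\begin{prop}\label{rat}
{\rm (\cite[Lemma~6.1]{KMPRS})}
A basic set containing non-zero elements of coprime orders is rational. If $|G|$ is not a prime power and $\A$ is non-trivial, then $\A^\circ$ is non-trivial.
\end{prop}

The \emph{dual} $\wh\A=\{\wh f:f\in\A\}$ is an S-ring over $\wh G$ of the same rank, and its dual is $\A$ (see \cite[Section~2.10]{BCN}). It is primitive, rational or $p$-rational exactly when $\A$ is. The next observation will be used three times.

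\begin{lem}\label{trace}
Let $B$ and $B'$ be sesquilinear forms on $\A$ and $\wh\A$ such that $B'(f^*,f^*)=-B(f,f)$ for all $f\in\A$. Suppose that $B(X,X)\geqslant0$ and $B'(Z,Z)\geqslant0$ for all basic sets $X$ of $\A$ and $Z$ of $\wh\A$. Then all these numbers are zero.
\end{lem}
\begin{proof}
The functions $X/\sqrt{|X|}$ form an orthonormal basis of $\A$, and $f\mapsto f^*$ is unitary. The trace of a form does not depend on the orthonormal basis, so
$\sum_XB(X,X)/|X|+\sum_ZB'(Z,Z)/|Z|=0$.
\end{proof}

\begin{lem}\label{netprim}
If $|G|$ is not a prime power, then the sets \eqref{eq:net} span a non-trivial primitive rational S-ring. Its dual is the net S-ring defined by the subgroups $L_i^\perp$ and the same parts.
\end{lem}
\begin{proof}
The convolution of $L_i$ and $L_j$ is $G$ if $i\ne j$ and $nL_i$ if $i=j$, so we have an S-ring. The description of the dual follows from $\wh{L_i}=nL_i^\perp$. A Sylow subgroup of order $s^2>1$ contains $k$ subgroups of order $s$ with trivial intersections, so $k\leqslant s+1<n$. A character $\chi\ne1$ is trivial on at most one $L_i$, whence $\chi(Y)\leqslant k-1<(n+1-k)(n-1)=|Y|$. Thus $Y$ generates $G$. So do the sets $\bigcup_{i\in J}L_i^\#$, since $|J|\geqslant2$.
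\end{proof}

\section{A congruence for character values}\label{sec:div}
The standing assumptions of this section are:
\begin{quote}
$G=P\times H$, where $P\cong C_{p^a}\times C_{p^b}$, $a\geqslant b\geqslant1$ and $p\nmid|H|$; $\Omega=P[p]$; and $\A$ is a non-trivial primitive $p$-rational S-ring over $G$.
\end{quote}
For a function $f$ on $G$ let $f_h=f(\cdot,h)$. If $f$ is $p$-rational and $C\leqslant P$ is cyclic, then $f(C,h)$ denotes the value $f(x,h)$ at a generator $x$ of $C$. Two distinct cyclic subgroups $C,C'\leqslant P$ are \emph{siblings} if $|C|=|C'|$ and $pC=pC'$.

If $u\subseteq P$ is rational and $1\ne\psi\in\wh P$, then
\begin{equation}\label{eq:fibres}
\psi(u)=|u\cap\psi^{-1}(1)|-|u\cap\psi^{-1}(\zeta_p)|.
\end{equation}
Indeed, $u$ meets the fibres over conjugate roots of unity equally often, and the primitive $p^j$-th roots of unity have sum $-1$ for $j=1$ and $0$ for $j>1$.

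\begin{lem}\label{upper}
If $X\ne\{0\}$ is a basic set of $\A$, then the values $\chi(X)$, $\chi\ne1$, are not all congruent modulo $p^{b+1}$.
\end{lem}
\begin{proof}
Suppose that they are, and let $\psi\in\wh P$ have order $p^a$. Its kernel has order $p^b$, so $\psi(X_h)$ is an integer in $[-p^b,p^b]$ by \eqref{eq:fibres}. For $h\ne0$ we have
$$
|H|\,\psi(X_h)=\sum_{\varphi\in\wh H}\wh X(\psi,\varphi)\overline{\varphi(h)}\equiv0\pmod{p^{b+1}},
$$
so $\psi(X_h)=0$. Therefore $\wh X(\psi,\varphi)=\psi(X_0)$, and this lies in $[-p^b,p^b-1]$ because $0\notin X$. By the congruence, $\wh X$ is constant on the characters $(\psi,\varphi)$ with $\psi$ of order $p^a$. The remaining characters form a proper subgroup, so every basic set of $\wh\A$ other than $\{1\}$ contains a character of the former kind. Hence $\wh X$ is constant outside $\{1\}$. This gives $X=G^\#$, a contradiction.
\end{proof}

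The equality $a=b$ in the next proposition essentially goes back to \cite{K,B}. We obtain it together with the congruence.

\begin{prop}\label{cong}
We have $a=b$. For every $\A$-set $X$ the values $\chi(X)$, $\chi\ne1$, are congruent modulo $p^a$.
\end{prop}
\begin{proof}
For $0\leqslant c\leqslant a$ let $\W_c$ consist of the $p$-rational functions with $f(C,h)=f(C',h)$ for all $h$ and all siblings of order greater than $p^c$. For $c\geqslant1$ this means that $f$ is $\Omega$-invariant outside $P[p^c]\times H$. So $\W_c$ is then the sum of a subring (the functions supported on $P[p^c]\times H$) and an ideal (the $\Omega$-invariant functions) of the convolution ring of $p$-rational functions. It follows that $\W_c$ is an S-ring for $c\geqslant1$.

We first show that every $f\in\A\cap\W_0$ is constant on $G^\#$. Otherwise $f$ has a non-empty level set $X\subseteq G^\#$ disjoint from $\Omega$. For $h\ne0$ the number $|X_h\cap\Omega|$ is $0$, $1$, $p^2-1$ or $p^2$, and it is divisible by $p$ by Proposition~\ref{SW}(ii). Hence $\Omega\leqslant\rad(X)<G$, contrary to primitivity.

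Let $c$ be least such that $\B=\A\cap\W_c$ has dimension greater than $2$. Then $1\leqslant c\leqslant a$, and $\B$ is a non-trivial primitive $p$-rational S-ring.

If $C$ is cyclic of order $p^c$, then $P[p^c]/C$ is cyclic. Choose $\psi_C\in\wh P$ whose kernel meets $P[p^c]$ in $C$. It is non-trivial on $\Omega$, so for $f\in\W_c$ only the elements of $P[p^c]$ contribute to $\psi_C(f_h)$. The sum of $\psi_C$ over the generators of a cyclic subgroup $0\ne D\leqslant P[p^c]$ is $\psi_C(D)-\psi_C(pD)$. Let $C'$ be a sibling of $C$. Then $pD\leqslant C$ if and only if $pD\leqslant C'$, and for $D\ne C,C'$ also $D\leqslant C$ if and only if $D\leqslant C'$. Consequently,
\begin{equation}\label{eq:sib}
\wh f(\psi_C,\varphi)-\wh f(\psi_{C'},\varphi)=p^c\sum_{h\in H}\big(f(C,h)-f(C',h)\big)\varphi(h)\qquad(f\in\B).
\end{equation}

Form a graph on the basic sets $X\ne\{0\}$ of $\B$ by joining the sets containing $(C,h)$ and $(C',h)$, for all $h$ and all siblings of order $p^c$. Form a second graph on the basic sets $Z\ne\{1\}$ of $\wh\B$ by joining the sets containing $(\psi_C,\varphi)$ and $(\psi_{C'},\varphi)$. A function $f\in\B$ that is constant along the edges of the first graph lies in $\W_{c-1}$, so it is constant on $G^\#$. By \eqref{eq:sib}, the same follows if $\wh f$ is constant along the edges of the second graph. Thus both graphs are connected.

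If $f\in\B$ is integer valued, then \eqref{eq:sib} and connectivity show that the values of $\wh f$ outside $\{1\}$ are congruent modulo $p^c$. If instead $\wh f$ is integer valued, Fourier inversion in \eqref{eq:sib} shows that $p^c|H|(f(C,h)-f(C',h))$ is an algebraic integer. So the values of $|G|f$ on $G^\#$, which are the non-principal character values of $\wh f$, are congruent modulo $p^{a+b-c}$. Lemma~\ref{upper}, applied to $\B$ and $\wh\B$, gives $c\leqslant b$ and $a+b-c\leqslant b$. Hence $a=b=c$ and $\B=\A$.
\end{proof}

\section{Dominant basic sets}\label{sec:dom}
We add to the assumptions of Section~\ref{sec:div} that $H\ne0$, and we write $P=(\Z/p^a\Z)^2$. Every statement proved for $\A$ also holds for $\wh\A$.

Identify $\wh P$ with $P$ by the pairing $[x,y]=\zeta_{p^a}^{\,x_1y_2-x_2y_1}$, so that $\wh G=P\times\wh H$. The cyclic subgroups of order $p^a$ are called \emph{leaves}, and their number is
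$$
N=p^{a-1}(p+1).
$$
A generator $y$ of a leaf $\ell$, viewed as a character, has kernel $\ell$. Fix such a generator and put $\ell^+=\{x:[x,y]=\zeta_p\}$. For a $p$-rational set $X$, its \emph{row} at $\ell$ is $X^\ell=\{h:X(\ell,h)=1\}$.

For a function $u$ on $P$ put $u^\flat(y)=p^{-a}\sum_xu(x)[x,y]$. The operator $\flat$ is a self-adjoint involution. We apply it to functions on $G$ or $\wh G$ in the first variable. Then
\begin{equation}\label{eq:swap}
f^*(\ell,\cdot)=f^\flat(\ell,\cdot)^*,\qquad (f^*)^\flat(\ell,\cdot)=f(\ell,\cdot)^*,
\end{equation}
where the transforms on the right are taken over $H$. By \eqref{eq:fibres}, an $\A$-set $X$ satisfies
\begin{equation}\label{eq:flat}
p^aX^\flat(\ell,h)=|X_h\cap\ell|-|X_h\cap\ell^+|.
\end{equation}
Proposition~\ref{cong} and Fourier inversion over $H$ show that $X^\flat(\ell,h)$ is an integer if $h\ne0$, and that $X^\flat(\ell,h)-X^\flat(\ell',h)$ is an integer for all $h$ and all leaves $\ell,\ell'$.

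The following lemma takes the place of \cite[Lemma~6.2]{KMPRS}.

\begin{lem}\label{oneleaf}
Let $h\in H^\#$. There is at most one leaf $\ell$ such that $f^\flat(\ell,h)\ne0$ for some $f\in\A$. For such a leaf, $\ell\times\{h\}$ and $\ell^+\times\{h\}$ lie in different basic sets $X$ and $X'$, and $f^\flat(\ell,h)=f(X)-f(X')$ for all $f\in\A$.
\end{lem}
\begin{proof}
For a basic set $Z$, the integer $Z^\flat(\ell,h)$ is $0$ or $\pm1$ by \eqref{eq:flat}. The value $1$ forces $\ell\subseteq Z_h$, and the value $-1$ forces $\ell^+\subseteq Z_h$. The sum over all $Z$ is $G^\flat(\ell,h)=0$. This proves the second assertion. If $\ell'$ were another such leaf, then $\ell'\times\{h\}$ would lie in the basic set containing $(0,h)$, which is $X$. But $\ell'$ meets $\ell^+$, because the character defining $\ell^+$ is non-trivial on $\ell'$.
\end{proof}

Let $S_\ell$ be the set of those $h\in H^\#$ for which $\ell$ is the leaf in Lemma~\ref{oneleaf}. These sets are pairwise disjoint.

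\begin{lem}\label{rows}
\begin{enumerate}[{\rm (i)}]
\item Every basic set other than $\{0\}$ has at least two non-empty rows.
\item If $X,Z$ are $\A$-sets and $\ell\ne\ell'$, then $|X^\ell\cap Z^{\ell'}|=|X^\ell|\,|Z^{\ell'}|/|H|$.
\item If $f^\flat(\ell,\cdot)$ is constant and non-zero on $S_\ell$ for some $f\in\A$, then $S_\ell\cup\{0\}$ is a subgroup.
\end{enumerate}
\end{lem}
\begin{proof}
(i): The basic set generates $G$, and $G/(pP\times H)$ is not cyclic.

(ii): By \eqref{eq:swap} and Lemma~\ref{oneleaf} for $\wh\A$, at each $\varphi\ne1$ one of $(X^\ell)^*$ and $(Z^{\ell'})^*$ vanishes. Now apply Parseval's identity.

(iii): The functions $f^\flat(\ell,\cdot)$, $f\in\A$, form a convolution algebra containing $\delta$, and all are supported on $K=S_\ell\cup\{0\}$. By the hypothesis this algebra contains $K$. Hence $K+K\subseteq K$.
\end{proof}

For siblings $v,w\leqslant P$ and a rational function $u$ on $P$ define
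$$
\alpha_{vw}(u)=u(v)-u(w),\qquad
\beta_{vw}(u)=\sum_{\ell\geqslant v}u(\ell)-\sum_{\ell\geqslant w}u(\ell),
$$
the sums being over leaves. Note that $u$ is constant on the leaves if all $\beta_{vw}(u)$ vanish.

\begin{lem}\label{alphabeta}
We have $\alpha_{vw}(u^\flat)=\beta_{vw}(u)$ and $\beta_{vw}(u^\flat)=\alpha_{vw}(u)$. If $X$ is a basic set and $h\in H$, then $\beta_{vw}(X_h)=\pm\alpha_{vw}(X_h)$, and the sign is $+$ when $p$ is odd.
\end{lem}
\begin{proof}
We omit the subscripts. Let $|v|=p^j$. Since $v+\Omega=w+\Omega$ and $\Omega^\perp=pP$, the subgroups $v^\perp$ and $w^\perp$ have the same intersection with $pP$. The set $v^\perp\setminus pP$ consists of the generators of the leaves containing $v$. As $v^\flat=p^{j-a}v^\perp$, we obtain
$$
(p^j-p^{j-1})\alpha(u^\flat)=(u^\flat,v-w)=p^{j-a}(u,v^\perp-w^\perp)=(p^j-p^{j-1})\beta(u).
$$
Replacing $u$ by $u^\flat$ gives the second identity.

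Let $u=X_h$. We claim that $\beta(u)\equiv\alpha(u)\pmod p$. If $j=a$, then $\alpha=\beta$. This case also shows that $z=u-u^\flat$ takes equal values on sibling leaves. If $j<a$, the leaves containing $v$ or $w$ fall into families of $p$ siblings, and the values of $z$ on leaves differ by integers. Hence $\beta(u)-\alpha(u)=\beta(z)$ is divisible by $p$.

Since $\alpha(u)\in\{0,\pm1\}$, it follows that $|\beta(u)|\geqslant|\alpha(u)|$. The transform $f\mapsto f^*$ interchanges the quadratic forms $\sum_h|\alpha(f_h)|^2$ and $\sum_h|\beta(f_h)|^2$. Lemma~\ref{trace}, applied to their difference, yields $|\beta(u)|=|\alpha(u)|$. For odd $p$ the congruence determines the sign.
\end{proof}

We call $\A$ \emph{aligned} if, for every $f\in\A$, the function
$$
\kappa f=f(\ell,\cdot)-f^\flat(\ell,\cdot)
$$
does not depend on the leaf $\ell$. In this case \eqref{eq:swap} shows that $\wh\A$ is aligned and $\kappa(f^*)=-(\kappa f)^*$. If $p$ is odd, Lemma~\ref{alphabeta} gives $\beta_{vw}(X_h-X_h^\flat)=0$ for all siblings, so
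\begin{equation}\label{eq:odd}
\A\text{ is aligned whenever $p$ is odd.}
\end{equation}

A basic set is \emph{dominant} at $h\in H^\#$ if $h$ lies in at least $N-1$ of its rows. If $\A$ is aligned, then by Lemma~\ref{oneleaf} there is a dominant basic set $Y(h)$ at each $h\ne0$, and $\kappa f(h)=f(Y(h))$.

For functions $w,w'$ on $H$, let $Q(w,w')$ be the inner product of their projections onto the orthogonal complement of the span of $\delta$ and $H$. Then $Q(w^*,w'^*)=Q(w,w')$, and
\begin{equation}\label{eq:Q}
Q(w,w')=\frac1{|H|-1}\sum_{\{h,h'\}\subseteq H^\#}\big(w(h)-w(h')\big)\overline{\big(w'(h)-w'(h')\big)}.
\end{equation}

\begin{prop}\label{dominant}
Suppose that $\A$ is aligned and $P\not\cong C_2^2$. Then either $Y(h)$ does not depend on $h$, or $P\cong C_3^2$, $\rk(\A)=3$ and every basic set meets $H$.
\end{prop}
\begin{proof}
Put $ef=\sum_\ell f^\flat(\ell,\cdot)$ and $\sigma f=ef+\frac N2\kappa f$. By \eqref{eq:swap},
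$$
(\sigma f)^*=\sum_\ell f^*(\ell,\cdot)-\tfrac N2\kappa(f^*)=\sigma(f^*).
$$
So the form $Q(\kappa f,\sigma f)$ changes sign under $f\mapsto f^*$.

Let $X$ be a basic set and $h,h'\in H^\#$. If $\kappa X(h)=1$, then $eX(h)\in\{0,-1\}$. If $\kappa X(h')=0$, then $eX(h')\in\{0,1\}$. Such a pair contributes
$$
N/2+eX(h)-eX(h')\geqslant N/2-2\geqslant0
$$
to the sum \eqref{eq:Q} for $Q(\kappa X,\sigma X)$, and the other pairs contribute $0$. By Lemma~\ref{trace}, all contributions vanish.

Suppose that two different basic sets $X,X'$ occur among the $Y(h)$. Then $N=4$, that is, $P\cong C_3^2$, and $eX$ and $eX'$ have no zero on $H^\#$. So for every $h\ne0$ they are, in some order, the two sets of Lemma~\ref{oneleaf}. Since $P=\ell\cup\ell^+\cup(-\ell^+)$, they cover $G\setminus P$. Any other basic set lies in $P$ and therefore equals $\{0\}$. Finally, both $eX$ and $eX'$ take the value $1$, so both sets meet $H$.
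\end{proof}

\section{The prime $2$}\label{sec:two}
The sign in Lemma~\ref{alphabeta} is not determined by the congruence when $p=2$. We determine it by estimating a character value in two ways.

\begin{prop}\label{two}
With the notation of Section~\ref{sec:dom}, suppose that $p=2$, $a\geqslant2$ and $\A$ is rational. Then $\A$ is aligned.
\end{prop}
\begin{proof}
Here $N\geqslant6$. Each leaf $\ell$ has one sibling $\ell'$. The coset $\ell^+$ consists of the $2^{a-1}$ generators of $\ell'$ and $2^{a-1}$ elements of $2P$. Put $m=\sqrt{|H|}$. By Proposition~\ref{SW}(iii), $m\geqslant3$.
\medskip

\noindent{\bf Claim~1.}
There is a dominant basic set at every $h\in H^\#$. If $h$ lies in no $S_\ell$, then $h$ belongs to all rows of this set. If $h\in S_\ell$ and $X,X'$ are as in Lemma~\ref{oneleaf}, then either $X'$ is dominant and $h\in X^\ell$, or $X$ is dominant and $h\in(X')^{\ell'}$.
\medskip

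Let $Z$ be a basic set and $u=Z_h$. Lemma~\ref{alphabeta} gives $|\beta_{vw}(u)|=|\beta_{vw}(u^\flat)|$. So $u$ is constant on the leaves if $u^\flat$ vanishes on them. This settles the case where $h$ lies in no $S_\ell$. For $h\in S_\ell$ it shows that $h$ lies in no row of a basic set other than $X$ and $X'$.

Now take $Z=X$. Then $|\beta_{vw}(u)|$ is $1$ if $v\leqslant\ell$ or $w\leqslant\ell$, and $0$ otherwise. In particular, $u$ is constant on the leaves containing any given cyclic $w\nleqslant\ell$. Also $u(\ell)=1$ and $u(\ell')=0$. Suppose that $0\ne v<\ell$ lies in $2^i$ leaves and that $u$ is $1$ on exactly $1$ or $2^i-1$ of them. This holds for $v=2\ell$. The corresponding count for a sibling of $v$ is $0$ or $2^i$, and it differs from that for $v$ by $1$. When $|v|=2$, the two siblings of $v$ have the same count. Descending through the subgroups of $\ell$, we find that $u$ is $1$ on exactly $1$ or $N-1$ leaves. Claim~1 follows.

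We call $h\in S_\ell$ \emph{straight} in the first alternative of Claim~1 and \emph{twisted} in the second.
\medskip

Let $U\subseteq G^\#$ be an $\A$-set. Put $n_\ell=|U^\ell|$ and $T=\sum_\ell n_\ell$. Let $E$ be the number of $h\ne0$ lying in some but not all rows of $U$. Choose a subgroup $v\leqslant P$ of order $2$ for which $M=\sum_{\ell\geqslant v}n_\ell$ is largest, so that $M\geqslant T/3$. Let $\chi\in\wh G$ be the character of order $2$ corresponding to $v$. Then
$$
\chi(U)=|U\cap(2P\times H)|+2^{a-1}\big(M-(T-M)\big).
$$
For each $h$ counted by $E$, the set $U_h$ contains some $\ell$ or $\ell^+$, and hence at least $2^{a-1}$ elements of $2P$. Therefore
\begin{equation}\label{eq:lower}
2^{-a}\chi(U)\geqslant M-(T-E)/2.
\end{equation}

\noindent{\bf Claim~2.} The dominant basic set does not depend on $h$.
\medskip

Suppose that it does. Let $U$ be one of the dominant sets or its complement in $G^\#$, chosen so that $\theta=T/(Nm^2)\leqslant1/2$. Let $c(h)$ be the number of rows of $U$ containing $h$. By Lemma~\ref{rows}(ii),
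\begin{equation}\label{eq:pairs}
\sum_hc(h)(c(h)-1)=\frac{T^2-\sum_\ell n_\ell^2}{m^2}\leqslant(N-1)\theta T.
\end{equation}
Some $h\ne0$ has $c(h)\geqslant N-1$, and $c(-h)=c(h)$ by rationality. Hence $\theta T\geqslant2(N-2)$, which gives
$$
\theta m\geqslant2/\sqrt3>1.15.
$$

By Claim~1 and \eqref{eq:pairs},
$$
(N-1)E+N^2/4\geqslant\sum_hc(h)(N-c(h))\geqslant(N-1)(1-\theta)T.
$$
As $N\geqslant6$, we deduce that
\begin{equation}\label{eq:E}
E\geqslant(1-\theta)T-0.3N=N\big(\theta(1-\theta)m^2-0.3\big).
\end{equation}
The last bracket is positive and $E\leqslant m^2-1$, so $6\theta(1-\theta)m^2\leqslant m^2+0.8$. Together with the lower bound for $\theta m$, this gives $4\sqrt3\,m-8\leqslant m^2+0.8$, which is false for $3\leqslant m\leqslant\sqrt{27}$. Thus $|H|>27$. Since $|H|$ is odd and $H$ has no non-trivial cyclic Sylow subgroup, we get $m\geqslant7$. It follows that $\theta(1-\theta)<0.17$, so $\theta<0.22$. Moreover,
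$$
0.3N=\frac{0.3\,T}{\theta m^2}\leqslant0.04\,T,\qquad M\geqslant2\theta m^2>16.
$$
Now \eqref{eq:lower} and \eqref{eq:E} yield
$$
2^{-a}\chi(U)\geqslant(0.94-1.5\theta)M>0.
$$

Let $Z$ be the basic set of $\wh\A$ containing $\chi$. By Lemma~\ref{rows}(i) and (ii), it has two rows whose sizes have product at least $m^2$. So $|Z^\ell|\geqslant m$ for some $\ell$. If $h\ne0$ and $U^\flat(\ell,h)\ne0$, then $h\in U^\ell\cup U^{\ell'}$. By Parseval's identity,
$$
m\big(2^{-a}\chi(U)\big)^2\leqslant m^2\sum_h|U^\flat(\ell,h)|^2\leqslant m^2(M+1)\leqslant\tfrac{17}{16}m^2M.
$$
Combining the two estimates we obtain
$$
2\theta m\,(0.94-1.5\theta)^2\leqslant17/16.
$$
For $\theta\leqslant1/6$ the left side is at least $2.3\cdot0.69^2>1.09$. For $1/6\leqslant\theta\leqslant0.22$ it is at least $14\theta(0.94-1.5\theta)^2$, a log-concave function that exceeds $1.1$ at both ends of the interval. This contradiction proves Claim~2.

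Denote the dominant basic set by $Y$.
\medskip

\noindent{\bf Claim~3.} No element of $H^\#$ is twisted.
\medskip

Put $ef=\sum_\ell f^\flat(\ell,\cdot)$ and $\varepsilon f=\sum_\ell(f(\ell,\cdot)-f(Y))$, and define the same operators for $\wh\A$. By \eqref{eq:swap}, the form $Q(ef,ef)-Q(\varepsilon f,\varepsilon f)$ changes sign under $f\mapsto f^*$. For a basic set $X$, the function $\varepsilon X$ does not change sign on $H^\#$. It equals $-eX$ at the twisted elements and $eX$ at the other elements of $H^\#$. Hence the value of the form at $X$ is
$$
\frac1{|H|-1}\bigg(\Big(\sum_{h\ne0}\varepsilon X(h)\Big)^2-\Big(\sum_{h\ne0}eX(h)\Big)^2\bigg)\geqslant0.
$$
It vanishes by Lemma~\ref{trace}. Taking $X=Y$, we see that straight and twisted elements cannot both occur.

Suppose that all elements of $\bigcup_\ell S_\ell$ are twisted, and let $U=G^\#\setminus Y$. Let $k\geqslant2$ be the number of non-empty rows of $U$. Two such rows have no common non-zero element. By Lemma~\ref{rows}(ii), both contain $0$ and the product of their sizes is $m^2\geqslant9$. Hence $T-E=k$, $M\geqslant3$ and $M\geqslant T/3\geqslant k$. By \eqref{eq:lower}, $2^{-a}\chi(U)\geqslant3/2$.

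On the other hand, $U^\flat(\ell,\cdot)=-1$ on $S_\ell$. So $K=S_\ell\cup\{0\}$ is a subgroup by Lemma~\ref{rows}(iii), and
$$
2^{-a}\wh U(\ell,\varphi)=U^\flat(\ell,0)+1-\varphi(K).
$$
If $K=0$, this is at most $1$. If $K\ne0$, then $U^{\ell'}$ is non-empty and so contains $0$. Then $U_0$ contains half of $\ell^+$ and does not contain $0$, whence $U^\flat(\ell,0)<1/2$ by \eqref{eq:flat}. Thus $2^{-a}\wh U(\ell,\varphi)<3/2$ for all $\ell$ and $\varphi$. This is impossible, since the basic set containing $\chi$ has a non-empty row. Claim~3 is proved.
\medskip

Let $f\in\A$ and $z_\ell=f(\ell,\cdot)-f^\flat(\ell,\cdot)$. By Claims~1--3, $z_\ell=f(Y)$ on $H^\#$ for every $\ell$. So the difference of any two of the $z_\ell$ is supported on $\{0\}$. By \eqref{eq:swap} and the same claims for $\wh\A$, its transform is supported on $\{1\}$. Since $H\ne0$, the difference is zero.
\end{proof}

\section{Proof of Theorem~\ref{main1}}\label{sec:proof1}
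We first recover the net from the dominant basic set.

\begin{prop}\label{net}
With the notation of Section~\ref{sec:dom}, suppose that $P\not\cong C_2^2$, that $\A$ is aligned, and that the same basic set $Y$ is dominant at all $h\in H^\#$. Then $\A$ is a net S-ring. Its subgroups have the form $\ell\times K_\ell$, where $\ell$ is a leaf and $K_\ell\leqslant H$, and $Y$ is the complement of their union.
\end{prop}
\begin{proof}
Let $X,X'$ range over the basic sets other than $\{0\}$ and $Y$. Since $\kappa X$ vanishes on $H^\#$, there is an integer $r=r_X$ such that
\begin{equation}\label{eq:eigen}
\wh X(\ell,\varphi)=p^a\varphi(X^\ell)-r\qquad\text{for all }\ell\text{ and }\varphi.
\end{equation}
Let $I_X$ be the set of leaves at which $X$ has a non-empty row, and let $I=\bigcup_XI_X$. By Lemma~\ref{rows}(i), $|I_X|\geqslant2$.

Non-empty rows $X^\ell$ and $(X')^{\ell'}$ at distinct leaves have no common non-zero element, as $Y$ is dominant. By Lemma~\ref{rows}(ii), both contain $0$ and the product of their sizes is $|H|$. It follows that the sets $I_X$ are disjoint, and that for $\ell\in I_X$ the row $K_\ell=X^\ell$ equals $S_\ell\cup\{0\}$. It is a subgroup by Lemma~\ref{rows}(iii).

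All the $K_\ell$ have order $m=\sqrt{|H|}$. This is clear if $|I|\geqslant3$. If $I=\{\ell,\ell'\}$, then $\rk(\A)=3$, so $\wh X$ has at most two non-principal values. By \eqref{eq:eigen}, the numbers $-r$, $p^a|K_\ell|-r$ and $p^a|K_{\ell'}|-r$ are among them, so $|K_\ell|=|K_{\ell'}|$. In particular, $m\geqslant2$ and $|I|\leqslant m+1$. Put $n=p^am$ and $L_\ell=\ell\times K_\ell$.

Fix $X$, put $k=|I_X|$, and consider
$$
R=X+r\delta-\sum_{\ell\in I_X}L_\ell.
$$
By construction $R$ is supported on $pP\times H$. By \eqref{eq:eigen}, $\wh R$ is supported on $pP\times\wh H$, so $R$ is $\Omega$-invariant. If $0\ne x\in\ell\cap\Omega$ with $\ell\in I_X$, then $r-k=R(0)=R(x)\leqslant0$. We shall show that $R=0$.

Every basic set of $\wh\A$ other than $\{1\}$ has a non-empty row. So by \eqref{eq:eigen}, all non-principal values of $\wh X$ lie in $\{-r,n-r\}$. As $\sum_\chi\wh X(\chi)=0$, we have $r>0$. Put $F=X+r\delta$ and $|X|+r=ns$. Using $\sum_\chi\wh F(\chi)=n^2r$ and $\sum_\chi\wh F(\chi)^2=n^2(|X|+r^2)$, we get
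$$
0=\sum_{\chi\ne1}\wh F(\chi)\big(\wh F(\chi)-n\big)=n^2(s-r)(n+1-r-s).
$$
Also $\sum_gR(g)=n(s-k)$. Since $R\leqslant1$ and its support has at most $n^2/p^2$ elements, $s-k\leqslant n/p^2$. If $s=n+1-r$, then
$$
8m/3\leqslant n(1-p^{-2})\leqslant2k-1\leqslant2m+1,
$$
contrary to $m\geqslant2$. Hence $s=r$.

If $h\in K_\ell^\#$ and $\ell\in I_X$, then $X^\flat(\ell,h)=1$, so $\ell\times\{h\}\subseteq X$ by Lemma~\ref{oneleaf}. Thus $R\geqslant0$ outside $P$. The sum of $R$ over $P$ equals its sum over $pP$, which is at least $-kp^{a-1}>-n$. Therefore $n(r-k)>-n$, and so $r=k$. We conclude that $\sum_gR(g)=0$ and that $R$ vanishes on $\Omega$.

The latter fact shows that the leaves in $I_X$ have pairwise trivial intersections. A coset of $\Omega$ in $P$, other than $\Omega$, then meets at most one of these leaves, and does so in at most $p$ elements. It therefore contains a point where $R\geqslant0$. By $\Omega$-invariance, $R\geqslant0$ everywhere. Hence $R=0$ and $X=\bigcup_{\ell\in I_X}L_\ell^\#$. Since distinct basic sets are disjoint, all the $L_\ell$ with $\ell\in I$ have pairwise trivial intersections.
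\end{proof}

Now let $G=P\times H$ and $\A$ be as in Theorem~\ref{main1}. We also allow $P\cong C_3^2$, in order to prove the remark made in the introduction.

Put $\B=\A^{(p)}$ if $p$ is odd and $\B=\A^\circ$ if $p=2$. By Proposition~\ref{rat}, $\B$ is non-trivial, so $P\cong C_{p^a}^2$ by Proposition~\ref{cong}. By \eqref{eq:odd} and Proposition~\ref{two}, $\B$ is aligned. In the second alternative of Proposition~\ref{dominant} we have $P\cong C_3^2$ and every basic set of $\B$ meets $H$. A basic set of $\A$ meeting $H$ is $p$-rational, so $\A=\B$ has rank $3$ in that case.

Otherwise $\B$ is a net S-ring by Proposition~\ref{net}, and in particular $\B=\A^\circ$. Write its subgroups as $L_i=\ell_i\times K_i$, $1\leqslant i\leqslant k$, with $|K_i|=m$. Then $k\leqslant p+1$ and $k\leqslant m+1$. Each basic set of $\B$ other than $\{0\}$ and $Y$ meets both $P^\#$ and $H^\#$. So it is a basic set of $\A$ by Proposition~\ref{rat}. This proves (i).

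If $p=2$, then $k\leqslant3\leqslant m$ and $k<N$. Hence $Y$ meets both $H$ and $P$, and $\A=\B$ in the same way. If $p$ is odd and $Y$ meets $H$, then a basic set of $\A$ meeting $Y\cap H$ is $p$-rational, and again $\A=\B$.

It remains to consider the case where $p$ is odd and the $K_i$ cover $H$. Then $k=m+1$ and $m<p$. If $x\in K_i^\#$ and $y\in K_j^\#$, $i\ne j$, had orders $d<d'$, then $0\ne d(x+y)\in K_j$. This would give $x+y\in K_j$, which is absurd. So all non-zero elements of $H$ have the same order, and $H\cong C_q^{2t}$ with $q^t=m<p$. To prove (ii) we must show that $\A=\B$ when $t=1$.
\medskip

\noindent{\bf Case~1.} $t=1$ and $q$ is odd.
\medskip

Since $k<p+1$, the set $Y$ meets $P$. Then so does every basic set of $\A$, and hence $\A$ is $q$-rational. Propositions~\ref{dominant} and~\ref{net}, applied with $q$ in place of $p$, show that $\A$ is a net S-ring or has rank $3$. In both cases $\A=\A^\circ$.
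\medskip

\noindent{\bf Case~2.} $H\cong C_2^2$.
\medskip

Suppose that $Y$ contains several basic sets of $\A$. They are permuted transitively by $\Gamma=(\Z/p^a\Z)^\times$, acting on $P$. Let $X$ be one of them, and let $\omega$ be a character of $\Gamma$ of prime order that is trivial on the stabiliser of $X$. Define $f\in\A$ to be $\omega(\gamma)$ on $\gamma X$, for $\gamma\in\Gamma$, and $0$ outside $Y$. Then $\wh f(\gamma\chi)=\overline{\omega(\gamma)}\wh f(\chi)$.

Let $Y'$ be the complement of $\bigcup_iL_i^\perp$. By Lemma~\ref{netprim} and the argument for (i), the basic sets of $\wh\A$ outside $Y'$ are $\Gamma$-invariant, and those inside $Y'$ are permuted transitively by $\Gamma$. Thus $\wh f$ vanishes outside $Y'$ and has constant modulus on $Y'$. As $|Y'|=|Y|$, this modulus is $n=2p^a$ by Parseval's identity.

Let $\omega$ have order $2$ and let $\chi\in Y'$. The function $f$ is real, and it is even or odd. So $\wh f(\chi)$ is $\pm n$ or $\pm in$. It lies in $\mathbb Q(\zeta_{p^a})$, so it is rational. But it has the Galois conjugate $\wh f(\gamma\chi)=-\wh f(\chi)$ for a suitable $\gamma$, a contradiction.

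Let $\omega$ have odd order, and put $s(x)=\frac12\sum_hf(x,h)$. For $x\in P^\#$, the coset $x+H$ contains two or four elements of $Y$. By Proposition~\ref{SW}(ii), it meets each basic set in an even number of elements. So $s(x)$ is a sum of one or two roots of unity of odd order, and hence a non-zero algebraic integer. The average of $|s(x)|^2$ over the Galois conjugates of $\omega$ is therefore at least $1$. However, for each of these conjugates Parseval's identity gives
$$
\sum_{x\in P}|s(x)|^2=\frac1{4|P|}\sum_{\psi\in\wh P}|\wh f(\psi,1)|^2=|Y'\cap\wh P|<|P|-1.
$$
This contradiction finishes the proof of Theorem~\ref{main1}. For $P\cong C_3^2$ the inequality $q^t<p$ forces $t=1$, so in that case $\A$ is a net S-ring or has rank $3$.

\section{Proofs of Theorems~\ref{main2} and~\ref{main3}}\label{sec:proof2}
Let $G$ be as in Theorem~\ref{main1}. If $G$ is not a BS-group, then part (i) of that theorem provides subgroups $L_1,L_2$ of equal order with $G=L_1\times L_2$. Conversely, two such subgroups define a net S-ring with $k=2$, which is non-trivial and primitive by Lemma~\ref{netprim}. This proves Theorem~\ref{main2}.

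Let $G$ be as in Theorem~\ref{main3}, and let $\A$ be a non-trivial primitive S-ring over $G$. By Proposition~\ref{SW}(iii), every non-trivial Sylow subgroup of $G$ has rank two. Since $G\not\cong C_6^2$, one of them is different from $C_2^2$ and $C_3^2$. The exception in Theorem~\ref{main1}(ii) requires a Sylow subgroup of rank at least four, so $\A$ is a net S-ring. The converse is Lemma~\ref{netprim}.

\begin{thebibliography}{99}
\bibitem{B} R.~D.~Bercov, The double transitivity of a class of permutation groups, \emph{Canad. J. Math.} 17 (1965), 480--493.
\bibitem{BCN} A.~E.~Brouwer, A.~M.~Cohen and A.~Neumaier, \emph{Distance-Regular Graphs}, Springer, Berlin, 1989.
\bibitem{C} Y.~Q.~Chen, On the existence of abelian Hadamard difference sets and a new family of difference sets, \emph{Finite Fields Appl.} 3 (1997), 234--256.
\bibitem{DW} S.~De Winter and Z.~Wang, Classification of partial difference sets in Abelian groups of order $4p^2$, \emph{Des. Codes Cryptogr.} 84 (2017), 451--461.
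\bibitem{K} R.~Kochend\"orffer, Untersuchungen \"uber eine Vermutung von W.~Burnside, \emph{Schr. Math. Sem. Inst. Angew. Math. Univ. Berlin} 3 (1937), 155--180.
\bibitem{KMPRS} I.~Kov\'acs, M.~Muzychuk, P.~P.~P\'alfy, G.~Ryabov and G.~Somlai, CI-property of $C_p^2\times C_n$ and $C_p^2\times C_q^2$ for digraphs, arXiv:2201.02725.
\bibitem{LM} Y.~I.~Leifman and M.~E.~Muzychuk, Strongly regular Cayley graphs over the group $\Z_{p^n}\oplus\Z_{p^n}$, \emph{Discrete Math.} 305 (2005), 219--239.
\bibitem{Li} C.~H.~Li, The finite primitive permutation groups containing an abelian regular subgroup, \emph{Proc. London Math. Soc.} 87 (2003), 725--747.
\bibitem{Ma} S.~L.~Ma, On subsets of partial difference sets, \emph{Discrete Math.} 125 (1994), 263--272.
\bibitem{MS} M.~E.~Malandro and K.~W.~Smith, Partial difference sets in $C_{2^n}\times C_{2^n}$, arXiv:1811.11223.
\bibitem{McF} R.~L.~McFarland, A family of difference sets in non-cyclic groups, \emph{J. Combin. Theory Ser. A} 15 (1973), 1--10.
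\bibitem{Pol} J.~Polhill, Paley partial difference sets in groups of order $n^4$ and $9n^4$ for any odd $n>1$, \emph{J. Combin. Theory Ser. A} 117 (2010), 1027--1036.
\bibitem{PR} I.~Ponomarenko and G.~Ryabov, Notes on $B$-groups, arXiv:2410.22998.
\bibitem{Sch} I.~Schur, Zur Theorie der einfach transitiven Permutationsgruppen, \emph{Sitzungsber. Preuss. Akad. Wiss. Phys.-Math. Kl.} (1933), 598--623.
\bibitem{W} H.~Wielandt, Zur Theorie der einfach transitiven Permutationsgruppen, \emph{Math. Z.} 40 (1935), 582--587.
\bibitem{Wbook} H.~Wielandt, \emph{Finite Permutation Groups}, Academic Press, New York, 1964.
\end{thebibliography}
\end{document}
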